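# Forbidden intersections between layers of the cube: an exact theorem and the sharp error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph on the layers of $\mathcal P[n]$. For each edge $ij$, forbid one value $x_{ij}$ of $|A\setminus B|$ between layers $i<j$. Long proved that, under a mild condition, unions of layers are asymptotically the largest families obeying these restrictions. We prove that for large $n$ they are exactly the largest, and are the only extremal families, whenever $x_{ij}\le(\frac12-\varepsilon)\min(i,n-j)$. The constant $\frac12$ is best possible. For larger $x_{ij}$ we determine the exponent of the worst-case error. Under Long's hypothesis, this reduces his error term $O(2^nn^{-2/3})$ to $2^nn^{-80}$.

## 1. Introduction

Let $G$ be a graph on $\{0,\dots,n\}$. For each edge $ij$ with $i<j$, fix an integer $0\le x_{ij}\le\min(i,n-j)$. A family $\mathcal A\subset\mathcal P[n]$ is *$(G,\mathbf x)$-Sperner* if, for every such edge, $|A\setminus B|\ne x_{ij}$ whenever $A,B\in\mathcal A$, $|A|=i$ and $|B|=j$. Put
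$$w_k=\binom nk,\qquad w(I)=\sum_{k\in I}w_k,\qquad w(G)=\max\{w(I): I\text{ independent in }G\}.$$
Thus $w(G)$ is the largest size of a $(G,\mathbf x)$-Sperner union of layers. Logarithms are natural.

### Previous results

Answering a question of Kalai, Long [8] proved that if every $x_{ij}\le n/2-9\sqrt{n\log n}$, then every $(G,\mathbf x)$-Sperner family satisfies
$$|\mathcal A|\le w(G)+O(2^nn^{-2/3})=(1+o(1))\,w(G).$$
He remarked, without proof, that the error can be reduced to $O(2^n\log n/n)$. He also showed that $9$ cannot be replaced by a sufficiently small constant.

The exact bound $w(G)$ was known in special cases. For $\mathbf x=\mathbf 0$ it follows from Lubell's chain argument [9]. Leader and Long [7] proved it for $1{:}2$-tilted Sperner families with $n$ large and even, and indicated an extension to other ratios. Later work of Gerbner and Vizer [3] and of Karpas and Long [5] concerns ordered patterns, the other subject of [8]. I know of no earlier improvement of the general bound.

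### New results

**Theorem 1.** *Fix $\varepsilon>0$ and let $n$ be sufficiently large.*

*(a) Suppose that $x_{ij}\le(\frac12-\varepsilon)\min(i,n-j)$ for every edge. Then every $(G,\mathbf x)$-Sperner family satisfies*
$$|\mathcal A|\le w(G),$$
*with equality only if $\mathcal A$ is a union of layers.*

*(b) This inequality can fail if $\frac12-\varepsilon$ is replaced by $\frac12+\varepsilon$.*

Beyond this threshold an error term is therefore necessary. Let $y_{ij}=x_{ij}+j-i$, which is the forbidden value of $|B\setminus A|$. Consider the condition
$$(n/2-x_{ij})^2+(n/2-y_{ij})^2\ge L^2\quad\text{for every edge }ij.\tag{1}$$

**Theorem 2.** *For every $\varepsilon>0$ there is $\delta>0$ such that the following hold whenever $\sqrt n/\delta\le L\le\delta n$.*

*(a) Under (1), every $(G,\mathbf x)$-Sperner family satisfies*
$$|\mathcal A|\le w(G)+2^ne^{-(1-\varepsilon)L^2/n}.$$

*(b) For even $n$ and $G=K_{n+1}$, there is an $\mathbf x$ satisfying (1), with every $x_{ij}\le n/2-L/\sqrt2$, and a $(G,\mathbf x)$-Sperner family with*
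$$|\mathcal A|\ge w(G)+2^ne^{-(1+\varepsilon)L^2/n}.$$

Condition (1) holds if every $x_{ij}\le n/2-L$. Since $w(G)\ge\binom n{\lfloor n/2\rfloor}$, with equality for $K_{n+1}$, we obtain the following.

* Under Long's hypothesis, $|\mathcal A|\le w(G)+2^nn^{-80}$ for large $n$.
* The conclusion $|\mathcal A|\le(1+o(1))w(G)$ holds with $9$ replaced by any constant greater than $1/\sqrt2$. It fails for constants less than $1/2$.
* In terms of (1), that conclusion has a sharp threshold at $L=(1+o(1))\sqrt{(n\log n)/2}$.

We do not determine the best constant in $[1/2,1/\sqrt2]$ for a hypothesis on $x_{ij}$ alone.

### Method

A random maximal chain meets $\mathcal A$ in a set of layers of expected weight $|\mathcal A|$. That set may contain edges of $G$, and these arise from nested pairs that we call conflicts. Local changes to the chain gain weight proportional to the edge boundary $D$ of $\mathcal A$ within its layers. We show that if $|\mathcal A|\ge w(G)$, then conflicts cost only $o(D)$. This forces $D=0$.

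The conflicts that matter lie in clusters of small diameter. We control them by a two-sided relative of Katona's intersecting shadow theorem [6], namely Lemma 5, in which the constant $\frac12$ appears.

Walking in a subfamily of large minimum degree and passing to dense subcubes are ideas used in [8]. Widening one forbidden value to a forbidden interval goes back to Frankl and Rödl [2]. The proof of Theorem 1 uses only standard facts about shifting [1] and the Chernoff–Hoeffding bounds, including those for sampling without replacement [4]. Theorem 2 also uses two results quoted in Section 6.

## 2. Boundaries and conflicts

In Sections 2–5 we fix $0<\varepsilon<1/2$ and let $n\to\infty$. All estimates are uniform, with constants depending only on $\varepsilon$. Set
$$T=\lceil\log^2n\rceil,\qquad \eta=T^{-2},\qquad R=T^3,\qquad m=T^4.$$
The symbol $\zeta$ denotes a nonnegative quantity that is $O(n^{-C})$ for every fixed $C$. It may change between occurrences. For example, $e^{-cT}=\zeta$ for fixed $c>0$.

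Let $\Omega$ be a set of size $N\le n$, and let $\Omega^{(k)}$ be its $k$th layer. For sets of equal size put $d(A,A')=|A\setminus A'|$, and call them *neighbours* if this equals $1$. Distances and diameters within a layer refer to $d$.

For $\mathcal F\subset\Omega^{(k)}$, let $\mu(\mathcal F)$ be its density in the layer. Define
$$b(\mathcal F)=\mathbb P(A\in\mathcal F,\ A'\notin\mathcal F),$$
where $(A,A')$ is a uniform ordered pair of neighbours. Put $b=0$ if $k\in\{0,N\}$. Writing $\mu=\mu(\mathcal F)$, we have
$$b(\mathcal F)\le\min(\mu,1-\mu)\le2\min(k,N-k)\,b(\mathcal F).\tag{2}$$
For the second inequality, join two independent uniform sets by a uniform shortest path. Given its length, each step is a uniform pair of neighbours. Hence $\mu(1-\mu)\le\min(k,N-k)b(\mathcal F)$.

Let $\mathcal F\subset\Omega^{(i)}$ and $\mathcal G\subset\Omega^{(j)}$, with $t=j-i\ge0$ and $h=\min(i,N-j)$. Call $(\mathcal F,\mathcal G)$ an *avoiding pair* with parameter $x$ if $x$ is an integer with $1\le x\le(\frac12-\varepsilon)h$, and $|A\setminus B|\neq x$ for all $A\in\mathcal F$, $B\in\mathcal G$.

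A *conflict* is a pair $(A,B)\in\mathcal F\times\mathcal G$ with $A\subset B$. Let $p$ be the proportion of nested pairs in $\Omega^{(i)}\times\Omega^{(j)}$ that are conflicts. More generally, $\mu(H)$ denotes the proportion of nested pairs lying in a set $H$. Let $\mathcal F^*\subset\mathcal F$ and $\mathcal G^*\subset\mathcal G$ consist of the sets that occur in conflicts.

**Contraction.** Given $0\le t'\le t$, choose a uniform set $X\subset\Omega$ of size $t-t'$, and put
$$\mathcal F_X=\{A\in\mathcal F:A\cap X=\emptyset\},\qquad \mathcal G_X=\{B\setminus X:X\subset B\in\mathcal G\}.$$
This is an avoiding pair on $\Omega\setminus X$ with gap $t'$ and with the same $x$ and $h$. By symmetry, its conflict proportion and its two boundaries have means $p$, $b(\mathcal F)$ and $b(\mathcal G)$.

**Lemma 3.** *Every avoiding pair satisfies $p\le\varepsilon^{-1}\min(b(\mathcal F),b(\mathcal G))$. If $t\le\varepsilon h/2$, then also $\mu(\mathcal F^*)\le b(\mathcal F)/\varepsilon$ and $\mu(\mathcal G^*)\le b(\mathcal G)/\varepsilon$.*

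*Proof.* Suppose that $t\le\varepsilon h/2$. Let $(Z,B)$ be a conflict, and let $\mathcal K$ be the component of $Z$ in the neighbour graph on $\mathcal F$. On $\mathcal K$, the function $A\mapsto|A\setminus B|$ vanishes at $Z$, changes by at most one along edges, and omits $x$. Thus
$$d(A,Z)\le x+t\le(1-\varepsilon)h/2\qquad(A\in\mathcal K).$$

If $d(A,Z)=y$, moving to a uniform neighbour increases this distance in expectation by $1-y/i-y/(N-i)\ge\varepsilon$. Sum over $A\in\mathcal K$. Moves within $\mathcal K$ cancel, and each move leaving $\mathcal K$ contributes at most one. Hence $b(\mathcal K)\ge\varepsilon\mu(\mathcal K)$.

Boundaries add over components, so the bound on $\mathcal F^*$ follows. Taking complements gives the bound on $\mathcal G^*$. For the first assertion, contract to gap $0$ and average. ∎

## 3. Clustered families

Let $\mathcal Z\subset\Omega^{(k)}$ and $S\subset\Omega$. Join $A,A'\in\mathcal Z$ if $A\cap S=A'\cap S$ and $d(A,A')\le T$. The components of this graph are the *$S$-clusters* of $\mathcal Z$.

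Put $\kappa=\min(k,N-k)$. Call $\mathcal Z$ *clustered* if $\kappa\ge n/(2T^2)$ and, for some $S$ with $|S|\le2n/m$, every $S$-cluster has diameter at most $(1-\varepsilon)\kappa/2$. In that case $T|S|/\kappa=o(1)$. Subfamilies of clustered families are clustered.

An *$s$-cube* in a layer is a family $\{A\triangle\bigcup_{r\in J}P_r:J\subset[s]\}$, where $P_1,\dots,P_s$ are disjoint pairs, each having exactly one element in $A$.

**Lemma 4.** *If $\mathcal Z$ is clustered and $Q$ is a uniform $\lceil T/2\rceil$-cube in its layer, then $\mu(\mathcal Z)\le\zeta\,\mathbb P(Q\cap\mathcal Z\ne\emptyset)$.*

*Proof.* Let $\theta=|Q\cap\mathcal Z|/|Q|$ if all the pairs $P_r$ avoid $S$, and let $\theta=0$ otherwise. A uniform cube through a given set has this avoidance property with probability $1-o(1)$. So $\mathbb E\theta\ge\mu(\mathcal Z)/2$.

Let $A,A'$ be independent uniform members of $Q$. Then $\mathbb E\theta^2$ is at most the probability that they lie in the same cluster. Choose a centre in each cluster, and write $Z_A$ for the centre of the cluster of $A$. By symmetry,
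$$\mathbb E\theta^2\le2\,\mathbb P\big(A\in\mathcal Z,\ d(A',Z_A)\le d(A,Z_A)\big).$$

Given $A$, the set $A'$ is obtained by deleting a uniform $r$-subset $U$ of $A$ and adding a uniform $r$-subset $U'$ of its complement, where $r\sim\mathrm{Bin}(\lceil T/2\rceil,1/2)$. The distance to $Z_A$ changes by
$$r-|U\setminus Z_A|-|U'\cap Z_A|.$$
Given $r$, each subtracted term is hypergeometric with mean at most $(1-\varepsilon)r/2$. So the change is nonpositive with probability at most $2\mathbb Ee^{-\varepsilon^2r/2}=\zeta$.

Thus $\mathbb E\theta^2\le\zeta\mu(\mathcal Z)$. The lemma follows from $(\mathbb E\theta)^2\le\mathbb P(\theta>0)\,\mathbb E\theta^2$. ∎

For a positive or negative integer $t$, let $\operatorname{int}_t\mathcal Z$ consist of the $(k+t)$-sets $A$ such that every $k$-set comparable with $A$ belongs to $\mathcal Z$.

**Lemma 5.** *If $\mathcal Z$ is clustered, then*
$$\sum_{0<|t|\le T}\mu(\operatorname{int}_t\mathcal Z)\le(1-\varepsilon)\mu(\mathcal Z).$$

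*Proof.* **Reduction to one cluster.** Let $A\in\operatorname{int}_t\mathcal Z$. The $k$-sets comparable with $A$ and agreeing with it on $S$ form a nonempty subfamily of one cluster. After deleting $S$ from the ground set, $A\setminus S$ lies in $\operatorname{int}_t$ of that cluster.

With $l=N-k$, we have $\binom Nk/\binom N{k+t}=(1+o(1))(k/l)^t$. Deleting $S$ changes $(k/l)^t$ by a factor $1+o(1)$, since $T|S|/\kappa=o(1)$. After renaming parameters, it therefore suffices to prove
$$\sum_{0<|t|\le T}(k/l)^t\,|\operatorname{int}_t\mathcal K|\le\Big(\frac{1-\varepsilon}{1+\varepsilon}+o(1)\Big)|\mathcal K|.\tag{3}$$
Here $\mathcal K\subset[N]^{(k)}$ has diameter at most an integer $x\le(\frac{1-\varepsilon}2+o(1))\min(k,l)$, and $\min(k,l)\ge n/(3T^2)$.

**Shifting.** The usual shifts preserve size and do not increase diameter. Also, the iterated upper or lower shadow of the shift of a family lies in the shift of its shadow [1]. So shifts do not decrease $|\operatorname{int}_t\mathcal K|$. We may therefore assume that $\mathcal K$ is closed under replacing an element by a smaller non-element.

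We use Frankl's observation [1] that every $B\in\mathcal K$ then satisfies $|B\triangle[r]|\le x$ for some $r$. To see this, let $a_0<\dots<a_x$ be the smallest non-elements of $B$, and let $b_0<\dots<b_x$ be its largest elements. If $a_s<b_s$ for every $s$, then $\mathcal K$ contains a set at distance $x+1$ from $B$. So $a_s>b_s$ for some $s$, and $r=b_s$ works.

**Discharging.** For $A\subset[N]$ and $0\le r\le N$, put
$$\phi_r(A)=\frac{e^{-\eta|A\triangle[r]|}}{\sum_{r'=0}^Ne^{-\eta|A\triangle[r']|}}.$$
If $|A\triangle B|\le T$, then $\phi_r(A)\le e^{2\eta T}\phi_r(B)=(1+o(1))\phi_r(B)$.

Let $A\in\operatorname{int}_t\mathcal K$. For each $r$ with $|A\triangle[r]|\le x+T+R$, let $A$ distribute charge $(k/l)^t\phi_r(A)$ equally among the following members of $\mathcal K$:

* if $t>0$, those obtained by deleting $t$ elements of $A\cap[r]$;
* if $t<0$, those obtained by adding $|t|$ elements outside $A\cup[r]$.

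Some $r$ has $|A\triangle[r]|\le x+T$. Each unused $r$ therefore has $\phi_r(A)\le e^{-\eta R}=e^{-T}$. So $A$ sends total charge $(1-o(1))(k/l)^t$.

Suppose that $B$ receives charge through $r$. Put $a=|[r]\setminus B|$, $b=|B\setminus[r]|$, $y=a/l$ and $z=b/k$. Since $a+b\le x+2T+R$, we have $y+z\le\frac{1-\varepsilon}2+o(1)$.

For $1\le t\le T$, the charges received by $B$ through $r$ from layers $k+t$ and $k-t$ are at most $(1+o(1))\phi_r(B)$ times, respectively,
$$\Big(\frac kl\Big)^t\frac{\binom at}{\binom{k-b+t}t}\le\Big(\frac y{1-z}\Big)^t,
\qquad
\Big(\frac lk\Big)^t\frac{\binom bt}{\binom{l-a+t}t}\le\Big(\frac z{1-y}\Big)^t.$$
These two geometric series sum to
$$\frac{y+z}{1-y-z}\le\frac{1-\varepsilon}{1+\varepsilon}+o(1).$$
Summing over $r$ and $B$ proves (3). ∎

## 4. The structure of conflicts

**Lemma 6.** *Consider an avoiding pair with $n^{1/4}\le N\le n$, $h\ge N/T^2$ and $1\le t\le T$. There are a set $S$ with $|S|\le2n/m$ and a set $H$ of conflicts with the following properties. Let $\mathcal B$ be the family of lower members of pairs in $H$, and put $\mathcal N=\{A\in\Omega^{(i)}:d(A,\mathcal B)\le2R\}$.*

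*(i) The two members of each pair in $H$ agree on $S$, and every $S$-cluster of $\mathcal N$ has diameter at most $x$.*

*(ii) With $c_1=0.4$ and $c_t=0.8$ for $t\ge2$,*
$$p-\mu(H)\le2T^{-3}p+N^{-c_t}\sqrt{b(\mathcal F)b(\mathcal G)}.$$

*Proof.* **Sets of low degree.** Repeatedly delete from $\mathcal F$ a set with fewer than $N^{1.1}$ remaining neighbours. Call what remains the *core*, and let $\mathcal F_0$ be the deleted family. Treat $\mathcal G$ in the same way.

At most $N^{1.1}|\mathcal F_0|$ edges within $\mathcal F$ meet $\mathcal F_0$. The full layer has degree $i(N-i)\ge N^2/(2T^2)$. Hence $\mu(\mathcal F_0)\le2b(\mathcal F)$, and similarly $\mu(\mathcal G_0)\le2b(\mathcal G)$.

Let $(C_k)$ be a uniform maximal chain in $\Omega$. Put $\varphi=\mathbb P(C_i\in\mathcal F_0\mid C_{i+1})$ and $\psi=\mathbb P(C_j\in\mathcal G_0\mid C_{j-1})$. Two independent uniform $i$-subsets of $C_{i+1}$ either coincide or form a uniform pair of neighbours. Therefore
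$$\mathbb E\varphi^2\le\Big(\frac1{i+1}+\frac{2N^{1.1}}{i(N-i)}\Big)\mu(\mathcal F_0)\le N^{-0.85}\mu(\mathcal F_0).$$
Likewise $\mathbb E\psi^2\le N^{-0.85}\mu(\mathcal G_0)$.

The conflicts in $\mathcal F_0\times\mathcal G_0$ have measure $\mathbb E[\varphi\psi]$ if $t\ge2$, and $\mathbb E[\varphi\mathbf 1(C_j\in\mathcal G_0)]$ if $t=1$. By Cauchy–Schwarz, this is at most the last term of (ii).

**Choosing $S$.** Call a member of $\mathcal F$ or $\mathcal G$ *flexible* if it starts a path of $m$ neighbour steps in its own family whose swapped pairs are disjoint subsets of $S$. Let $S=S_1\cup\dots\cup S_m$, where each element enters each $S_r$ independently with probability $m^{-2}$.

A given member of a core is flexible with probability $1-\zeta$. Indeed, build the path inside the core, using $S_r$ for step $r$. At least $N^{1.1}-2mN$ possible swaps avoid all previously used elements. These contain at least $N^{0.1}/3$ disjoint pairs. So step $r$ fails with probability at most $\exp(-N^{0.1}/(3m^4))$.

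Let $H$ consist of the conflicts $(A,B)$ that have a flexible member and satisfy $S\cap(B\setminus A)=\emptyset$. If $|S|>2n/m$, an event of probability $\zeta$, replace both $S$ and $H$ by $\emptyset$. A conflict with a member in a core lies outside $H$ with probability at most $T/m+\zeta\le2T^{-3}$. Some outcome therefore satisfies (ii).

**The diameter bound.** We may assume $H\neq\emptyset$. Move the flexible member of a pair $(A,B)\in H$ along its path, keeping the other member fixed. Then $|A\setminus B|$ takes the values $0,1,\dots,m$. Thus $x>m$.

Let $A_1,A_2\in\mathcal N$ agree on $S$, and put $d=d(A_1,A_2)$. Choose $(A,B),(A',B')\in H$ with $d(A,A_1)\le2R$ and $d(A',A_2)\le2R$. Each of $A,B$ differs from $A_1$ in at most $5R$ coordinates. The same holds for $A',B'$ and $A_2$.

Suppose that $A$ is flexible, with path $A=A^0,\dots,A^m$, and put $y_r=|A^r\setminus B'|$. Then
$$|y_0-d|\le10R,\qquad y_m-y_0\ge m-|(A\triangle B')\cap S|\ge m-10R.$$
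The sequence $y_r$ changes by at most one at each step and omits $x$. Hence
$$d\notin[x-m+20R,\ x-10R].$$
If instead $B$ is flexible, the same argument applies to $y_r=|A'\setminus B^r|$.

This interval consists of positive numbers and has length greater than $T$. Along a path in an $S$-cluster, the distance from the starting point changes by at most $T$ per step, so it cannot cross the interval. This proves (i). ∎

**Lemma 7.** *Consider an avoiding pair with $t\ge T$, and put $N'=N-t+T$. If $N'\ge n^{1/4}$ and $h\ge N'/T^2$, then*
$$p\le (N')^{-3/4}\sqrt{b(\mathcal F)b(\mathcal G)}.$$

*Proof.* By contraction and Cauchy–Schwarz, we may assume $t=T$ and $N'=N$. Apply Lemma 6 and view $H$ as a bipartite graph. The lower sets of a component lie in one $S$-cluster. Choose one of them, $Z$, as the centre of that component. Every edge $(A,B)$ of the component satisfies $|Z\setminus A|\le x$ and $|B\setminus Z|\le x+T$.

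At least half of $B\setminus A$ lies inside $Z$, or at least half lies outside $Z$. For fixed $A$, Hoeffding's inequality shows that the first alternative holds for a proportion at most $e^{-2\varepsilon^2T}$ of its supersets of size $j$. For fixed $B$, the second holds for a proportion at most $e^{-\varepsilon^2T/2}$ of its subsets of size $i$. Thus
$$\mu(H)\le\zeta\big(\mu(\mathcal F^*)+\mu(\mathcal G^*)\big).$$
Also $\mu(H)\le\min(\mu(\mathcal F^*),\mu(\mathcal G^*))$. Multiplying these bounds and using Lemma 3 gives $\mu(H)\le\zeta\sqrt{b(\mathcal F)b(\mathcal G)}$. Now apply Lemma 6(ii). ∎

## 5. Proof of Theorem 1(a)

Assume that $|\mathcal A|\ge w(G)$. Write $\mathcal A_k=\mathcal A\cap[n]^{(k)}$, and put
$$\alpha_k=\mu(\mathcal A_k),\quad \beta_k=\min(\alpha_k,1-\alpha_k),\quad b_k=b(\mathcal A_k),\quad D=\sum_kw_kb_k.$$
We shall prove $D=0$. By (2), $\mathcal A$ is then a union of layers. These layers must be independent in $G$, and the theorem follows.

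Write $\|k\|=\min(k,n-k)$. For $i<j$, put $h_{ij}=\min(i,n-j)=\min(\|i\|,\|j\|)$ and $x_{ji}=x_{ij}$. The forbidden Hamming distance on an edge is $d_{ij}=2x_{ij}+|i-j|$. By (2), $\sum_kw_k\beta_k\le nD$.

We first note a simple inequality. Let $kj$ be an edge, in either order, and let $Q$ be a uniform $s$-cube in layer $k$, where $s\le\lceil\frac12\min(d_{kj},\|k\|)\rceil$. Then
$$\mathbb P(Q\cap\mathcal A\ne\emptyset)\le1-\alpha_j.\tag{4}$$
To see this, take sets $A,B$ of sizes $k,j$ forming the forbidden pattern. If $k<j$, use $s$ disjoint swaps between $A\cap B$ and $B\setminus A$. If $k>j$, use swaps between $[n]\setminus(A\cup B)$ and $A\setminus B$. In each case the first set has size at least $\|k\|/2$ and the second at least $d_{kj}/2$. Every member of the resulting cube forms the forbidden pattern with $B$. Applying a uniform permutation proves (4).

In particular, $s=0$ gives $\alpha_k+\alpha_j\le1$ on every edge.

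### 5.1. The outermost layers

Call $k$ *outer* if $\|k\|\le n^{1/4}$, and *inner* otherwise. For a set $I$ of layers, let $\Phi(I)$ be the sum of $\min(w_i,w_j)$ over the edges within $I$. Deleting a lighter endpoint of each such edge shows that $w(I)\le w(G)+\Phi(I)$.

**Lemma 8.** *Let $I$ be a random set of inner layers with $\mathbb P(j\in I)\le2\alpha_j$ for all $j$. Then*
$$\mathbb Ew(I)+\sum_{k\ \mathrm{outer}}w_k(\alpha_k+b_k/2)\le w(G)+\mathbb E\Phi(I)+O(n^{-1/2})D.$$

*Proof.* If $k$ and $n-k$ are adjacent, then $\alpha_k+b_k+\alpha_{n-k}\le1$. This is (4) with $s=1$, or with $s=0$ if $\|k\|=0$. The same inequality holds with $k$ and $n-k$ interchanged. So there is a random set $J$ of outer layers with
$$\mathbb P(k\in J)=\alpha_k+b_k/2\le2\alpha_k$$
that never contains an edge $\{k,n-k\}$.

Every other edge with an outer endpoint can be written as $kj$, with $k$ outer and $\|k\|<\|j\|$. It lies in $I\cup J$ with probability at most $2\min(\alpha_k,\alpha_j)\le2\beta_j\le4\|j\|b_j$.

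For fixed $j$, the sum of the corresponding $w_k$ is $O(n^{-3/4})w_j$ if $\|j\|\le n^{1/4}+3$, and $O(n^{-9/4})w_j$ otherwise. Hence $\mathbb E\Phi(I\cup J)\le\mathbb E\Phi(I)+O(n^{-1/2})D$. Now take expectations in $w(I\cup J)\le w(G)+\Phi(I\cup J)$. ∎

### 5.2. Reduction to clustered conflicts

Let $\pi$ be a uniform ordering of $[n]$, and let $C_k$ be the set of its first $k$ entries. Put
$$I_\pi=\{k\text{ inner}:C_k\in\mathcal A\},\qquad Y=\Phi(I_\pi).$$
An edge $ij$ between inner layers contributes $\min(w_i,w_j)p_{ij}$ to $\mathbb EY$, where $p_{ij}$ is its conflict proportion. Edges with $x_{ij}=0$ contribute nothing, so we ignore them in this estimate.

Let $E^*$ be the set of edges with $x_{ij}\ge1$, $|i-j|\le T$ and $h_{ij}\ge n/T^2$. For $\tau\in E^*$, apply Lemma 6 to obtain $H_\tau$, $\mathcal B_\tau$ and $\mathcal N_\tau$. Define
$$Y_1=\sum_{\tau=ij\in E^*}\min(w_i,w_j)\,\mathbf 1\big((C_i,C_j)\in H_\tau\big),\qquad Y_0=Y-Y_1\ge0.$$
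We claim that
$$\mathbb EY_1=O(T)D,\qquad \mathbb EY_0=O(T^{-2})D.\tag{5}$$
There are four kinds of edge to consider.

1. **Edges in $E^*$.** By Lemma 3, they contribute $O(T)D$ to $\mathbb EY$. By Lemma 6(ii), they contribute $O(T^{-2}+Tn^{-0.4})D$ to $\mathbb EY_0$.

2. **Edges with $h_{ij}\ge n/T^2$ and $|i-j|>T$.** Lemma 7 gives $p_{ij}\le n^{-2/3}\sqrt{b_ib_j}$. Multiplying the bounds $w_{r-1}/w_r\le e^{-(n-2r+1)/n}$, valid for $1\le r\le n/2$, gives
$$\frac{\min(w_i,w_j)}{\max(w_i,w_j)}\le e^{-(\|i\|-\|j\|)^2/n}\quad\text{for all }i,j.\tag{6}$$
Therefore $\min(w_i,w_j)\sqrt{b_ib_j}\le e^{-(\|i\|-\|j\|)^2/(2n)}(w_ib_i+w_jb_j)$. The sum of this over all pairs is $O(\sqrt n)D$. These edges contribute $O(n^{-1/6})D$.

3. **Edges with $h_{ij}<n/T^2$ and $\|i\|\neq\|j\|$.** Name the endpoints so that $\|i\|<\|j\|$. For fixed $j$, the relevant $w_i$ sum to $O(T^{-2})w_j$. Since $p_{ij}\le b_j/\varepsilon$, these edges contribute $O(T^{-2})D$.

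4. **Edges $\{i,n-i\}$ with $n^{1/4}<i<n/T^2$.** They form a matching. Lemma 7 applies with $N'=2i+T$, so they contribute $O(n^{-3/16})D$.

This proves (5).

We now gain weight from the boundary. For inner $k$, let $C_k'$ be the other set strictly between $C_{k-1}$ and $C_{k+1}$. Choose a parity uniformly at random. Enlarge $I_\pi$ to a set $I$ by adding every inner $k$ of that parity with $C'_k\in\mathcal A$. Then $\mathbb P(k\in I)=\alpha_k+b_k/2\le2\alpha_k$.

For a fixed parity, the event $i,j\in I$ requires one of at most four pairs to be a conflict. Each of these pairs is a uniform nested pair. Hence $\mathbb E\Phi(I)\le4\mathbb EY$, and Lemma 8 gives
$$|\mathcal A|+D/2\le w(G)+4\mathbb EY+o(1)D.$$
By (5) and $|\mathcal A|\ge w(G)$,
$$D\le8\,\mathbb EY_1+o(1)D.\tag{7}$$
It remains to prove $\mathbb EY_1=o(1)D$.

### 5.3. Weighting the chains near clusters

For $\tau\in E^*$ with lower endpoint $i$, put
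$$\rho_\tau(\pi)=\exp\big(T-\eta\,d(C_i,\mathcal B_\tau)\big),\qquad g_\tau=\frac{\rho_\tau}{1+\sum_{\sigma\in E^*}\rho_\sigma},$$
where $\rho_\tau=0$ if $\mathcal B_\tau=\emptyset$. These weights have two useful properties.

* **(W1)** Transposing two entries of $\pi$ changes $g_\tau$ by a factor at most $e^{2\eta}$. Thus $O(T)$ transpositions change it by a factor $1+o(1)$.
* **(W2)** If $C_i\notin\mathcal N_\tau$, then $g_\tau\le e^{-T}$.

The family $\mathcal N_\tau$ is clustered, so Lemma 4 and (W2) give $\mathbb Eg_\tau=\zeta$.

Let $V=\{k:\alpha_k>1/2\}$. This set is independent in $G$. Define
$$\chi_k=\begin{cases}\mathbf 1(C_k\notin\mathcal A),&k\in V,\\ \mathbf 1(C_k\in\mathcal A),&k\notin V,\end{cases}
\qquad a_k^\tau=\mathbb E[g_\tau\chi_k].$$
Note that $\mathbb E\chi_k=\beta_k$. The next lemma says that, near the clusters, the sets missing from layers in $V$ outweigh the sets present in the other layers.

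**Lemma 9.** *For every $\tau\in E^*$, we have $\sum_{k\ \mathrm{outer}}w_ka_k^\tau\le\zeta D$ and*
$$\sum_{k\notin V}w_ka_k^\tau\le(1-\varepsilon/2)\sum_{j\in V}w_ja_j^\tau+\zeta D.$$

*Proof.* Fix $\tau$, with lower endpoint $i$, and drop it from the notation $g,a_k,h,\mathcal B,\mathcal N$.

We shall use the following conditioning twice. Suppose that $\|k\|\ge h-2n^{2/3}$. Condition on $X=C_i\triangle C_k$, and put $\Omega=[n]\setminus X$. The set $C_i\cap\Omega=C_k\cap\Omega$ is uniform in $\Omega^{(\min(i,k))}$, and it determines both $C_i$ and $C_k$. Let $\mathcal N_X$ be the family of its values for which $C_i\in\mathcal N$. Then $\mathcal N_X$ is clustered. Indeed, its clusters have diameter at most $(\frac12-\varepsilon)h$, while its parameter $\kappa$ equals $\min(\|i\|,\|k\|)\ge(1-o(1))h$.

**Step 1: light layers.** Call $k$ *light* if $\|k\|<h-n^{2/3}$. By (6), such a layer has $w_k\le e^{-n^{1/3}}w_i$. By (W2) and Lemma 3,
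$$a_k\le e^{-T}\beta_k+\mu(\mathcal N),\qquad \mu(\mathcal N)\le n^{4R}\mu(\mathcal B)\le n^{4R}b_i/\varepsilon.$$
Hence $\sum_{k\text{ light}}w_ka_k\le\zeta D$. Every outer layer is light, so the first assertion follows.

**Step 2: large forbidden distances.** Let $j\in V$, and let $k$ be a non-light neighbour of $j$ in $G$ with $d_{kj}>T$. Then $k\notin V$ and $\alpha_k\le\beta_j$.

Condition on $X=C_i\triangle C_k$. Apply Lemma 4 to the subfamily of $\mathcal N_X$ on which $C_k\in\mathcal A$. Add $X$ to the members of the random cube if $k>i$. After averaging over $X$, this cube is uniform in layer $k$, by symmetry. So (4) gives
$$\mathbb P(C_i\in\mathcal N,\ C_k\in\mathcal A)\le\zeta\beta_j.$$
Together with (W2), this yields
$$a_k\le\zeta\beta_j.\tag{8}$$

**Step 3: small forbidden distances.** Let $j\in V$ satisfy $\|j\|\ge h-2n^{2/3}$. Let $K$ be its set of neighbours $k$ in $G$ with $d_{kj}\le T$. We prove
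$$\sum_{k\in K}a_k\le(1-\varepsilon/2)a_j+\zeta\beta_j.\tag{9}$$

Let $\mathcal U$ be the family of $j$-sets comparable with a member of $\bigcup_{k\in K}\mathcal A_k$. We first show that
$$\mathbb E[g\,\mathbf 1(C_j\in\mathcal U)]\le(1+o(1))a_j.\tag{10}$$
The sets in $\mathcal U\setminus\mathcal A$ contribute at most $a_j$. The others are covered by the families $\mathcal M_x$, $1\le x\le T$, where $\mathcal M_x$ consists of the members of $\mathcal A_j$ comparable with some $A\in\mathcal A_k$ with $k\in K$ and $x_{kj}=x$.

Put $M=T^2$. Choose uniformly a sequence of $j$-sets $B_0,\dots,B_M$ with a common kernel of size $j-x$ and disjoint petals of size $x$. Condition on a value $B_r\in\mathcal M_x$, and fix a corresponding set $A$. With probability $1-o(1)$, all petals avoid $A\triangle B_r$. In that case every other $B_{r'}$ forms a forbidden pattern with $A$, and so lies outside $\mathcal A$.

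For $1\le r\le M$, consider the event that $B_r\in\mathcal M_x$ and all other $B_{r'}$ lie outside $\mathcal A$. These events are disjoint, and each implies $B_0\notin\mathcal A$. By (W1), the values of $\mathbb E[g\mid C_j=B]$ at $B=B_0$ and at $B=B_r$ differ by a factor $1+o(1)$. Therefore
$$a_j\ge(1-o(1))M\,\mathbb E[g\,\mathbf 1(C_j\in\mathcal M_x)].$$
Summing over $x\le T$ proves (10).

For $k\in K$, define $C_k^*$ as follows. If $k<j$, remove the first $j-k$ entries of $\pi$ from $C_j$. If $k>j$, add the last $k-j$ entries of $\pi$ to $C_j$. The positions defining $C_k$ can be moved to those defining $C_k^*$ by at most $T$ transpositions. So (W1) gives
$$a_k\le(1+o(1))\,\mathbb E[g\,\mathbf 1(C_k^*\in\mathcal A)].$$

Now condition on $X=C_i\triangle C_j$. The set $C_k^*\triangle C_j$ avoids $X$, because $\|i\|,\|j\|\ge T$. Thus $(C_k^*\cap\Omega,C_j\cap\Omega)$ is a uniform comparable pair of the appropriate sizes in $\Omega$. Put
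$$u(B)=\mathbb E[g\,\mathbf 1(C_j\in\mathcal U)\mid X,\ C_j\cap\Omega=B].$$
By (W2), for $s\ge e^{-T}$ the family $\{u>s\}$ lies in $\mathcal N_X$, and so is clustered.

Let $A$ be a value of $C_k^*\cap\Omega$ for which $C_k^*\in\mathcal A$. Every $B'$ comparable with $A$ corresponds to a member of $\mathcal U$. For such a $B'$, any comparable pair $(A,B)$ can be mapped to any comparable pair $(A',B')$ by at most $2T$ transpositions of $\Omega$, passing through $(A,B')$. Hence (W1) gives
$$\mathbb E[g\mid X,\ C_k^*\cap\Omega=A]\le(1+o(1))\min_{B'\text{ comparable with }A}u(B').$$
This minimum exceeds $s$ exactly when $A\in\operatorname{int}_{k-j}\{u>s\}$. Consequently
$$\mathbb E[g\,\mathbf 1(C_k^*\in\mathcal A)\mid X]\le(1+o(1))\Big(e^{-T}\,\mathbb P(C_k^*\in\mathcal A\mid X)+\int_{e^{-T}}^1\mu\big(\operatorname{int}_{k-j}\{u>s\}\big)\,ds\Big).$$
Sum over $k\in K$, apply Lemma 5 inside the integral, and average over $X$. Since $\alpha_k\le\beta_j$, we obtain
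$$\sum_{k\in K}a_k\le(1-\varepsilon+o(1))\,\mathbb E[g\,\mathbf 1(C_j\in\mathcal U)]+\zeta\beta_j.$$
Now (10) gives (9).

**Step 4: summation.** Put $\Delta=w(G)-w(V)$. Our assumption $|\mathcal A|\ge w(G)$ gives
$$0\le\Delta\le\sum_{k\notin V}w_k\alpha_k\le nD.$$
For $k\notin V$, adding $k$ to $V$ and deleting its neighbours gives an independent set. Therefore
$$w_k\le\Delta+\sum_{j\in V:\ kj\in E(G)}w_j.$$
Multiply by $a_k$ and sum over non-light $k\notin V$. Since $a_k\le\mathbb Eg=\zeta$, the terms involving $\Delta$ total at most $\zeta D$.

Apply (8) and (9) to the other terms. The hypothesis of (9) holds because a non-light $k$ with $d_{kj}\le T$ forces $\|j\|\ge h-2n^{2/3}$. The errors total $\zeta\sum_jw_j\beta_j\le\zeta D$. Adding the light layers by Step 1 completes the proof. ∎

### 5.4. Completion of the proof

Put
$$\Gamma=\sum_{\tau\in E^*} g_\tau<1,\qquad M_0=\sum_{k\notin V}w_k\mathbb E[\Gamma\chi_k],\qquad M_1=\sum_{k\in V}w_k\mathbb E[\Gamma\chi_k].$$
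We have $\mathbb E\Gamma=\zeta$. Summing Lemma 9 over $\tau$ gives $M_1-M_0\ge\frac\varepsilon2M_0-\zeta D$.

Choose $\pi$ with density $\nu=1-\Gamma+\mathbb E\Gamma$ relative to the uniform distribution. Then $0\le\nu\le2$, so Lemma 8 applies to $I_\pi$. The symbol $\mathbb E$ still denotes uniform expectation. We have
$$\mathbb E[\nu\,\mathbf 1(C_k\in\mathcal A)]=\alpha_k\pm\big(\mathbb E[\Gamma\chi_k]-\beta_k\mathbb E\Gamma\big),$$
with the plus sign exactly when $k\in V$. By Lemma 9, outer layers contribute at most $\zeta D$ to $M_0+M_1$. Lemma 8 therefore gives
$$|\mathcal A|+M_1-M_0\le w(G)+\mathbb E[\nu Y]+O(n^{-1/2})D.$$

If $(C_i,C_j)\in H_\tau$, then $\rho_\tau=e^T$. In that case $\Gamma\ge1-e^{-T}$ and $\nu=\zeta$. By (5),
$$\mathbb E[\nu Y]\le2\,\mathbb EY_0+\zeta\,\mathbb EY_1=O(T^{-2})D.$$
Since $|\mathcal A|\ge w(G)$, it follows that $M_0=O(T^{-2})D$.

Every $\tau=ij\in E^*$ has an endpoint $k\notin V$. On the event $(C_i,C_j)\in H_\tau$, we have $\Gamma\chi_k\ge1/2$. Each layer meets at most $2T$ edges of $E^*$. Hence
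$$\mathbb EY_1\le4TM_0=O(1/T)D.$$
By (7), $D\le o(1)D$. Thus $D=0$ for large $n$. ∎

## 6. Proof of Theorem 2(a)

We use two known results.

**Frankl–Rödl theorem** [2]. For $0<\theta<1/4$ there is $c>0$ with the following property for all large $s$. If $l\in[\theta s,(\frac12-\theta)s]$ is an integer, and $\mathcal X,\mathcal Y\subset\mathcal P[s]$ satisfy $|X\cap Y|\ne l$ for all $X\in\mathcal X$, $Y\in\mathcal Y$, then $|\mathcal X||\mathcal Y|\le(4-c)^s$.

**Concentration.** Let $P$ be a product probability measure on $\mathcal P[n]$. If $|X\triangle Y|\ge z\ge0$ for all $X\in\mathcal X$, $Y\in\mathcal Y$, then $P(\mathcal X)P(\mathcal Y)\le e^{-z^2/n}$. This follows by applying both tails of the bounded differences inequality [10] to the Hamming distance from $\mathcal X$, truncated at $z$.

Assume $\varepsilon<1$, and put $\gamma=\varepsilon/3$ and $\lambda=(1-\gamma)L$. In this section asymptotic notation refers to $\delta\to0$. Thus $n\to\infty$, $L/\sqrt n\to\infty$ and $L/n\to0$.

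Empty every layer $k$ of $\mathcal A$ for which
$$|k-n/2|>\lambda/\sqrt2\qquad\text{or}\qquad|\mathcal A_k|\le2^nn^{-1/2}e^{-\lambda^2/n}.$$
By Hoeffding's inequality, the number of sets removed is at most
$$O(L/\sqrt n)\,2^ne^{-\lambda^2/n}\le2^ne^{-(1-\varepsilon)L^2/n}.$$

We claim that every edge between surviving layers has $x_{ij}\le n/5$. Given this claim, reset $x_{ij}$ to $0$ on all other edges. The remaining family is Sperner for these new restrictions on the same graph. Theorem 1(a), with $\varepsilon=1/20$, bounds its size by $w(G)$, as required.

Suppose, then, that surviving layers $i<j$ are adjacent with $x=x_{ij}>n/5$. Put $\mathcal F=\mathcal A_i$, $\mathcal G=\mathcal A_j$, $t=j-i$ and $a=n-2x-t$. A pair in $\mathcal F\times\mathcal G$ forms the forbidden pattern exactly when it agrees in $a$ coordinates.

Condition (1) says that $a^2+t^2\ge2L^2$. Since $t\le\sqrt2\lambda$, we have
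$$\sqrt{2\gamma}\,L\le a<3n/5,\qquad \sqrt{2\lambda^2-t^2}\le(1-\gamma)a.\tag{11}$$

**Locally dense sets.** Let $s=\lceil3a/2\rceil\le n$. For an $s$-set $S$ and $A\in\mathcal F$, put
$$\mathcal F_{A,S}=\{A'\cap S:A'\in\mathcal F,\ A'\setminus S=A\setminus S\}.$$
Call $A$ *poor for $S$* if $|\mathcal F_{A,S}|<2^{s-n}|\mathcal F|/6$. For each $S$, at most $|\mathcal F|/6$ sets are poor. So at least half of the members of $\mathcal F$ are poor for at most a third of all $S$. Let $\mathcal F'$ be the family of these members. Define $\mathcal G_{B,S}$ and $\mathcal G'$ in the same way.

**A pair with few agreements.** Let $\mathcal X$ be the Hamming $\sqrt n$-neighbourhood of $\mathcal F'$. Let $\mathcal Y$ be that of the family of complements of members of $\mathcal G'$.

Passing to upper or lower shadows does not decrease density, and $\sum_{|k-i|\le\sqrt n}w_k\ge c\sqrt n\,w_i$ for an absolute $c>0$. Hence
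$$|\mathcal X|,\ |\mathcal Y|\ge \tfrac c2\,2^ne^{-\lambda^2/n}.$$

Let $P$ include each element independently with probability $(1-t/n)/2$. For $X\in\mathcal X$ and $Y\in\mathcal Y$, we have $|X|+|Y|=n-t+O(\sqrt n)$. Therefore
$$P(\{X\})P(\{Y\})=4^{-n}(1-t/n)^{n-t}(1+t/n)^{n+t}e^{O(L/\sqrt n)}\ge4^{-n}e^{(t^2-o(L^2))/n}.$$
Here we used $(1-v)\log(1-v)+(1+v)\log(1+v)\ge v^2$. Thus
$$P(\mathcal X)P(\mathcal Y)\ge e^{-(2\lambda^2-t^2+o(L^2))/n}.$$
By concentration and (11), there are $A\in\mathcal F'$ and $B\in\mathcal G'$ that agree in at most
$$\sqrt{2\lambda^2-t^2}+o(L)\le(1-\gamma/2)a$$
coordinates.

**Obtaining exactly $a$ agreements.** Choose $S$ for which neither $A$ nor $B$ is poor. Since $L^2/n+\log n=o(s)$, both $\mathcal F_{A,S}$ and $\mathcal G_{B,S}$ have size $2^{s-o(s)}$. Each lies in a single layer of $\mathcal P(S)$. So $|A\cap S|$ and $|B\cap S|$ are both $s/2+o(s)$.

Let $z\le(1-\gamma/2)a$ be the number of agreements of $A$ and $B$ outside $S$. Define the integer $l=i-x-|(A\cap B)\setminus S|$. Counting coordinates gives
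$$2l=a-z+|A\cap S|+|B\cap S|-s=a-z+o(s).$$
Hence $(\gamma/6-o(1))s\le l\le(1/3+o(1))s$.

The Frankl–Rödl theorem, with $\theta=\gamma/7$, gives members of $\mathcal F_{A,S}$ and $\mathcal G_{B,S}$ whose intersection has size $l$. The corresponding $A'\in\mathcal F$ and $B'\in\mathcal G$ satisfy $|A'\cap B'|=i-x$, so $|A'\setminus B'|=x$. This contradiction proves the claim and the theorem. ∎

## 7. Constructions

Both constructions remove a small family from the middle layer and add several families of comparable size below it.

### Proof of Theorem 1(b)

Assume $\varepsilon<1/2$, and put $q=(1+\varepsilon)/2$. Fix $K$ with $\sum_{t=1}^Kq^t>1$. Let $j=\lfloor n/2\rfloor$, and let $W$ be a set of size $\ell=\lceil(1-q)j\rceil$.

Let $G$ be the clique on $\{j-K,\dots,j\}$, with all other vertices isolated. Put
$$x_{ij}=0\quad(j-K\le i<j),\qquad x_{ii'}=i-\ell+1\quad(j-K\le i<i'<j).$$
For large $n$, these values satisfy the hypothesis with $\frac12+\varepsilon$.

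Let $\mathcal A$ consist of the isolated layers, the $j$-sets not containing $W$, and the sets containing $W$ in layers $j-K,\dots,j-1$. This family is $(G,\mathbf x)$-Sperner, and
$$|\mathcal A|-w(G)=\sum_{t=1}^K\binom{n-\ell}{j-\ell-t}-\binom{n-\ell}{j-\ell}
=\Big(\sum_{t=1}^Kq^t-1+o(1)\Big)\binom{n-\ell}{j-\ell}>0.\qquad∎$$

### Proof of Theorem 2(b)

Asymptotic notation again refers to $\delta\to0$. Let $n=2j$ and $W=[j]$. Let $r$ be the largest integer with $2r+1+n/L\le n/2-L/\sqrt2$. Then $r=j/2-(1+o(1))L/\sqrt8$, and Stirling's formula gives
$$\Lambda:=\binom jr^2=\frac{2^n}n\,e^{-(1+o(1))L^2/n}.$$

For $0\le t\le n/L$, put $\mathcal H_t=\{A\in[n]^{(j-t)}:|W\setminus A|\le r\}$. Then
$$|\mathcal H_t|=\sum_{y\le r}\binom jy\binom j{y-t}\ge\sum_{y\le r-t}\binom jy^2\ge|\mathcal H_0|-t\Lambda.$$
For $r-n/L\le y\le r$, we have $\binom j{y-1}/\binom jy=1-O(L/n)$. So $|\mathcal H_0|\ge c(n/L)\Lambda$ for an absolute constant $0<c\le1$. Put $K=\lfloor cn/(2L)\rfloor$. Then $K\to\infty$, and $|\mathcal H_t|\ge|\mathcal H_0|/2$ for $t\le K$.

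Take $G=K_{n+1}$. Give the value $2r+1$ to the edges within $\{j-K,\dots,j-1\}$, and the value $0$ to all other edges. On edges of the first kind, both $x_{ii'}$ and $y_{ii'}$ are at most $n/2-L/\sqrt2$. So (1) holds on every edge. Let
$$\mathcal A=\big([n]^{(j)}\setminus\mathcal H_0\big)\cup\mathcal H_1\cup\dots\cup\mathcal H_K.$$

Every $j$-set containing a member of some $\mathcal H_t$ lies in $\mathcal H_0$. Also, any $A,B\in\bigcup_t\mathcal H_t$ satisfy $|A\setminus B|\le|A\setminus W|+|W\setminus B|\le2r$. So $\mathcal A$ is $(G,\mathbf x)$-Sperner. Finally, for an absolute constant $c'>0$,
$$|\mathcal A|-w(G)\ge(K/2-1)|\mathcal H_0|\ge c'(n/L)^2\Lambda=2^ne^{-(1+o(1))L^2/n}.\qquad∎$$

## References

1. P. Frankl, The shifting technique in extremal set theory, in *Surveys in Combinatorics 1987*, LMS Lecture Note Series 123, 81–110.
2. P. Frankl and V. Rödl, Forbidden intersections, *Trans. Amer. Math. Soc.* 300 (1987), 259–286.
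3. D. Gerbner and M. Vizer, A note on tilted Sperner families with patterns, arXiv:1507.02242.
4. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
5. I. Karpas and E. Long, Set families with a forbidden pattern, arXiv:1510.05134.
6. G. O. H. Katona, Intersection theorems for systems of finite sets, *Acta Math. Acad. Sci. Hungar.* 15 (1964), 329–337.
7. I. Leader and E. Long, Tilted Sperner families, *Discrete Appl. Math.* 163 (2014), 194–198.
8. E. Long, Forbidding intersection patterns between layers of the cube, *J. Combin. Theory Ser. A* 134 (2015), 103–120; arXiv:1311.5713.
9. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.
10. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, LMS Lecture Note Series 141, 148–188.
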